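\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\DA}{\mathtt{DA}}
\newcommand{\lst}[1]{\langle #1\rangle}
\newcommand{\nxt}{\operatorname{next}}

\title{Manipulating the Deferred Acceptance Algorithm\\ with Many Accomplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A man who misreports to the deferred acceptance algorithm on behalf of a woman is called her accomplice. Hosseini, Umar and Vaish showed that an optimal misreport by one accomplice is \emph{inconspicuous} (it promotes one woman) and can be found in $O(n^3)$ time. We determine what happens with any number $k$ of accomplices, with or without a misreport by the woman herself. If accomplices may lose their partners, optimal manipulation is inconspicuous for every coalition of men and women, but it is W[1]-hard in $k$. If they must keep their partners, two promotions per accomplice suffice, and for every $k\ge2$ each accomplice may need both. This problem is NP-hard, but can be solved in $O(k!\,n^2)$ time. When the woman also misreports, it can be solved in $O(n^2)$ time for every $k$; the previous bound was $O(n^5)$, for $k=1$. We also prove that optimal manipulation by a woman together with one accomplice is inconspicuous, which was open, and we solve both single-accomplice problems in $O(n^2)$ time.
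\end{abstract}

\section{Introduction}

The deferred acceptance ($\DA$) algorithm of \citet{GS62} computes a stable matching between $n$ men, who propose, and $n$ women. No man can obtain a better partner by lying \citep{DF81,R82}, but his lie can change the partners of others. In \emph{accomplice manipulation} \citep{BH19}, a man misreports so that a designated woman $w$, the \emph{beneficiary}, does better.

\citet{HUV21} proved that a single accomplice need only promote one woman in his true list. This holds both when he must keep his partner (\emph{no-regret} manipulation) and when he may lose her (\emph{with-regret} manipulation), and it gives $O(n^3)$ algorithms. They asked what happens when several accomplices cooperate, and when the beneficiary misreports too. A later paper gave an $O(n^5)$ algorithm for no-regret manipulation by the beneficiary and one accomplice, and left open whether one promotion each suffices there \citep{HUV22}.

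The natural conjecture is that for every coalition, one promotion per member suffices and an optimal manipulation can be found efficiently. We settle both parts for any number of accomplices. The answers depend on the model, as a small example suggests.

\begin{example}[\textbf{Two accomplices, two promotions each}]\label{ex:two}
Here and throughout, agents omitted from a displayed list follow in arbitrary order. The truthful outcome is underlined.
\[
\begin{array}{llll}
a_1: x\ \underline{z_1}\ y_1 & a_2: x\ \underline{z_2}\ y_2 \qquad\qquad& z_1: \underline{a_1}\ c & z_2:\underline{a_2}\ p_1\ p_2\\
p_1: \underline{y_1}\ z_2\ u_1 & p_2:\underline{y_2}\ z_2\ u_2 & y_1: q_1\ a_1\ \underline{p_1} & y_2: q_2\ a_2\ \underline{p_2}\\
q_1:\underline{u_1}\ y_1 & q_2:\underline{u_2}\ y_2 & u_1: p_1\ \underline{q_1} & u_2: p_2\ \underline{q_2}\\
c: z_1\ \underline{x} & d: x\ \underline{r} & x:\underline{c}\ a_2\ a_1\ d & r:\underline{d}
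\end{array}
\]
Let $w=u_2$. If each $a_i$ reports a list beginning with $y_i,z_i$, then both accomplices keep their partners and $w$ obtains her first choice $p_2$. We will see that every no-regret manipulation by $a_1,a_2$ that achieves this makes \emph{both} of them reverse the order of $x,z_i,y_i$. One promotion cannot do that.
\end{example}

\paragraph{Our contributions.} Table~\ref{tab} summarizes the results for $k$ accomplices.
\begin{itemize}
\item \textbf{No-regret manipulation with the beneficiary.} Optimal manipulation by $w$ and one accomplice is inconspicuous (Theorem~\ref{thm:pair}), which answers the question of \citet{HUV22}. For any number of accomplices, an optimal manipulation can be found in $O(n^2)$ time, which is linear in the size of the input (Theorem~\ref{thm:joint}).
\item \textbf{No-regret manipulation by accomplices alone.} Two promotions each suffice, and this is tight for every $k\ge2$ (Theorem~\ref{thm:two}). The problem is fixed-parameter tractable in $k$ (Theorem~\ref{thm:fpt}) and NP-hard (Theorem~\ref{thm:np}).
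\item \textbf{With-regret manipulation.} One promotion each suffices for every coalition, even one containing other women (Theorem~\ref{thm:regret}). This gives an $O(n^{k+1})$ algorithm for $k$ accomplices (Theorem~\ref{thm:xp}). Under the Exponential Time Hypothesis (ETH), the exponent is optimal up to a logarithmic factor (Theorem~\ref{thm:w1}).
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Who misreports & Model & Promotions each & Time & Earlier bound\\
\midrule
one accomplice & either & 1 (known) & $O(n^2)$ & $O(n^3)$\\
one accomplice and $w$ & no-regret & 1 (was open) & $O(n^2)$ & $O(n^5)$\\
$k$ accomplices and $w$ & no-regret & 1, but 2 for one man & $O(n^2)$ & --\\
$k\ge2$ accomplices & no-regret & 2, tight & $O(k!\,n^2)$, NP-hard & --\\
$k$ accomplices & with-regret & 1 & $O(n^{k+1})$, W[1]-hard & --\\
$k$ accomplices and $w$ & with-regret & 1 & $O(n^{k+2})$, W[1]-hard & --\\
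\bottomrule
\end{tabular}
\caption{Optimal manipulation on behalf of a woman $w$. The earlier bounds are due to \citet{HUV21,HUV22}.}\label{tab}
\end{table}

\section{Related Work}

\citet{TST01} gave a polynomial-time algorithm for optimal manipulation by a woman who permutes her own list, and \citet{VG17} showed that one promotion suffices for her. \citet{SDT21} studied coalitions of women. They found inconspicuous manipulations that are Pareto optimal among those with stable outcomes, and showed that strictly improving every member is NP-complete. \citet{H06,H07} studied coalitions of men who seek better partners for themselves.

The closest work is that of \citet{HUV21,HUV22}, which concerns one accomplice. \citet{HLP25} allow many accomplices who do not coordinate, and compute a Nash equilibrium of the resulting game. \citet{BBHN21} study an outside agent who alters a bounded number of lists, for example to make a given pair stable. In our problem the set of liars is given and the outcome must be the $\DA$ matching. \citet{GT24} study how compactly the effect of one proposer on other agents can be described.

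Our main tool is the suitor graph of \citet{KM10}, as adapted by \citet{SDT21}; its cycles are the rotations of \citet{IL86} read backwards. Those papers use the graph to decide whether a whole matching can be realized. We use a single path in it, which certifies the partner of one woman. Two of our algorithms build on classical procedures: the continuation of $\DA$ in which one woman keeps rejecting \citep{KMP90}, and the stack-based search for rotations \citep{G87}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stable Matching Problem}

\paragraph{Problem setup.} There is a set $M$ of $n$ men and a set $W$ of $n$ women. A \emph{profile} gives each agent a strict ranking of the other side. We write $\succ$ for the true profile, $\mu=\DA(\succ)$ for the truthful outcome, and $P,Q$ for reported profiles. For a given agent, $\lst{x}$ denotes the list with $x$ first and everyone else in true order. Likewise $\lst{x,y}$ has $x$ first, $y$ second and everyone else in true order.

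\paragraph{Stable matchings.} Fix a profile $P$ and a matching $\sigma$. A man $m$ is a \emph{suitor} of a woman $x$ if he ranks $x$ above $\sigma(m)$ in $P$. The matching is \emph{stable} for $P$ if every woman ranks her partner above all her suitors.

\paragraph{Deferred acceptance algorithm.} In a \emph{run} of $\DA$, some free man repeatedly proposes to the next woman on his list, and each woman holds the best proposal she has received. We use the following standard facts \citep[see][]{GI89}.

\begin{proposition}\label{prop:std}
\begin{enumerate}
\item[(i)] All runs give the same matching $\DA(P)$. It is stable, and among stable matchings it is best for every man and worst for every woman. The men who propose to a woman are her final partner and her suitors in $\DA(P)$.
\item[(ii)] If $\gamma$ and $\sigma$ are stable, then the women who prefer $\gamma$ to $\sigma$ are matched, in both, to exactly the men who prefer $\sigma$ to $\gamma$. Giving each woman the better of her two partners yields a stable matching, in which each man has the worse of his two.
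\item[(iii)] With incomplete lists or unequal sides, (i) remains true, and all stable matchings match the same agents.
\end{enumerate}
\end{proposition}

\paragraph{Coalitional manipulation.} Fix a beneficiary $w$ and a coalition $C\subseteq M\cup W$. The \emph{accomplices} are the men in $A=C\cap M$, and $k=|A|$. A \emph{manipulation} is a profile $P$ in which everyone outside $C$ is truthful. Its \emph{outcome} is $\DA(P)$. In the \emph{with-regret} model, every manipulation is allowed. In the \emph{no-regret} model, $C\subseteq M\cup\{w\}$ and each accomplice $a$ must be matched to $\mu(a)$. Several men who lie together can sometimes improve the partner of one of them \citep{H06}. We therefore also consider the \emph{weakly no-regret} model, in which $a$ may instead get someone he truly prefers to $\mu(a)$. An allowed manipulation is \emph{optimal} if no allowed manipulation gives $w$ a truly better partner.

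\paragraph{Inconspicuous manipulation.} A \emph{promotion} moves one agent to a higher position in a list. A list is \emph{inconspicuous} if it arises from the true list by at most one promotion, and a manipulation is inconspicuous if all its lists are. We call a list of $w$ \emph{safe for $h$} if it is inconspicuous and she truly prefers to $h$ every man listed above $h$. Her true list is safe for every man.

\subsection{Structural Observations}

\paragraph{Anchor paths.} Let $\sigma$ be stable for $P$. A woman with no suitor is a \emph{root}. For any other woman $x$, let $s(x)$ be her favorite suitor according to $P$, and say that $x$ \emph{points to} $\sigma(s(x))$. The \emph{walk} from $x$ follows these pointers. It either enters a cycle or ends at a root. In the second case it is the \emph{anchor path} of $x$. The next lemma is a local form of the suitor-graph criterion of \citet{KM10} and \citet{SDT21}.

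\begin{lemma}\label{lem:anchor}
Let $\sigma$ be stable for $P$.
\begin{enumerate}
\item[(a)] If $\pi$ is an anchor path in $\sigma$, then $\DA(P)$ agrees with $\sigma$ on $\pi$, and $\pi$ is an anchor path in $\DA(P)$.
\item[(b)] If $\sigma=\DA(P)$, then every woman has an anchor path.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\tau=\DA(P)$, and let $D$ be the set of women whose partners in $\sigma$ and $\tau$ differ. For $x\in D$, the man $\tau(x)$ is a suitor of $x$ in $\sigma$. So $s(x)$ exists, and $x$ ranks him at least as high as $\tau(x)$. If $s(x)$ had the same partner in both matchings, he would differ from $\tau(x)$ and would block $\tau$ with $x$. Hence $x$ points into $D$. A walk that meets $D$ therefore never reaches a root, so $\pi$ avoids $D$. Passing from $\sigma$ to $\tau$ creates no new suitors, and the favorite suitors along $\pi$ keep their partners. Thus $\pi$ remains an anchor path.

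(b) Given a cycle of pointers, match each woman $x$ on it to $s(x)$. The men involved improve, so no new suitors arise, and each such $x$ prefers $s(x)$ to her remaining suitors. The new matching is stable, which contradicts the optimality of $\DA(P)$ for the men.
\end{proof}

An anchor path also fixes the order of events in the algorithm.

\begin{lemma}\label{lem:order}
Let $x_0,\dots,x_t$ be an anchor path in $\sigma=\DA(P)$. In every run, the following events occur in this order: $\sigma(x_0)$ proposes to $x_0$, then $x_0$ rejects $s(x_0)$, then $\sigma(x_1)$ proposes to $x_1$, then $x_1$ rejects $s(x_1)$, and so on.
\end{lemma}
\begin{proof}
The only proposer whom $x_i$ prefers to $s(x_i)$ is $\sigma(x_i)$, so she cannot reject $s(x_i)$ before $\sigma(x_i)$ proposes. The man $s(x_i)=\sigma(x_{i+1})$ ranks $x_i$ above $x_{i+1}$, so he proposes to $x_{i+1}$ only after that rejection.
\end{proof}

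\paragraph{Normal manipulations.} Let a manipulation have outcome $\sigma$, and let $\pi$ be the anchor path of $w$. The manipulation is \emph{normal} if the following hold.
\begin{itemize}
\item An accomplice $a$ reports $\lst{y_a,\sigma(a)}$ if $a=s(y_a)$ for some $y_a\in\pi$, and reports $\lst{\sigma(a)}$ otherwise.
\item A woman $x\in C\setminus\{w\}$ reports $\lst{\sigma(x),s(x)}$ if she lies on $\pi$ and is not its root, and reports $\lst{m}$ for some man $m$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:normal}
Let $\sigma$ be stable for a manipulation $P$, and suppose $w$ has an anchor path $\pi$ in $\sigma$. Then some normal manipulation gives $w$ the same list and the same anchor path, and has an outcome that agrees with $\sigma$ on $\pi$ and on $A$.
\end{lemma}
\begin{proof}
Give the members of $C\setminus\{w\}$ the lists just described, taking $m=\sigma(x)$ in the last case. No new suitors arise, and each woman whose list changed ranks her partner first. So $\sigma$ is still stable. Favorite suitors along $\pi$ are unchanged, so Lemma~\ref{lem:anchor}(a) applies to $\pi$. An accomplice whose partner is not on $\pi$ has his first choice in $\sigma$, and so keeps her in the $\DA$ outcome.
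\end{proof}

In particular, each of the three models has an optimal manipulation that is normal. The next lemma simplifies the list of $w$. For $C=\{w\}$ it recovers the theorem of \citet{VG17}.

\begin{lemma}\label{lem:safe}
In any of the three models, let $w\in C$, and let $P$ be an optimal normal manipulation that gives her $h$. Her list can be replaced by one that is safe for $h$ without changing the outcome.
\end{lemma}
\begin{proof}
Let $\sigma=\DA(P)$, and let $\pi$ be the anchor path of $w$. If $w$ truly prefers $h$ to all her suitors, take her true list and promote $s(w)$, if he exists, to the position just below $h$. Then $\sigma$ stays stable and no pointer changes, so the outcome is $\sigma$ by Lemma~\ref{lem:anchor}.

Otherwise her truly favorite suitor $m$ satisfies $m\succ_w h$. If the walk from $\sigma(m)$ avoids $w$, let her report $\lst{h}$. She now points to $\sigma(m)$, so every woman still has an anchor path and the outcome is again $\sigma$.

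Finally, suppose that the walk from $\sigma(m)$ reaches $w$, and let $Z$ be its part up to and including $w$. Walks that start in $\pi\setminus\{w\}$ avoid $w$, so $Z\cap\pi=\{w\}$. In particular $m\ne s(w)$. Match $w$ to $m$ and every other $x\in Z$ to $s(x)$, and let $w$ report $\lst{m,s(w)}$. As in Lemma~\ref{lem:anchor}(b), the new matching is stable for the new profile. The path $\pi$ is still an anchor path, so $\DA$ now gives $m$ to $w$.

No accomplice changes partner. Indeed, each man we moved was a suitor with a partner in $Z$, whereas an accomplice who is a suitor has his partner in $\pi\setminus\{w\}$. In the new $\DA$ outcome, such an accomplice keeps his partner by Lemma~\ref{lem:anchor}(a), and every other accomplice keeps his first choice. This contradicts the optimality of $P$.
\end{proof}

\section{Theoretical Results}

\subsection{No-Regret Manipulation}\label{sec:no}

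We begin with the case in which $w$ misreports. She can then shorten her anchor path by pointing directly to the partner of an accomplice.

\begin{lemma}\label{lem:short}
Let $C=A\cup\{w\}$. In both the no-regret and the weakly no-regret model, some optimal normal manipulation has the following form, where $\sigma$ is its outcome. The list of $w$ is safe for $\sigma(w)$, at most one accomplice $a$ reports $\lst{w,\sigma(a)}$, and every other accomplice $b$ reports $\lst{\sigma(b)}$.
\end{lemma}
\begin{proof}
Take an optimal normal manipulation with outcome $\sigma$, and let $\pi$ be the anchor path of $w$. Suppose $\pi\setminus\{w\}$ contains the partner of an accomplice, and let $\sigma(a)$ be the last such woman on $\pi$. Let $w$ report $\lst{\sigma(w),a}$, let $a$ report $\lst{w,\sigma(a)}$, and let every other accomplice $b$ report $\lst{\sigma(b)}$. The matching $\sigma$ is still stable. From $\sigma(a)$ onward, no favorite suitor along $\pi$ is an accomplice. So $w$, followed by this part of $\pi$, is an anchor path.

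By Lemma~\ref{lem:normal}, we thus have in every case an optimal normal manipulation in which at most one accomplice is a suitor, and only of $w$. Apply Lemma~\ref{lem:safe} and then Lemma~\ref{lem:normal} again. Neither step makes an accomplice a suitor of anyone new.
\end{proof}

One accomplice may still be making two promotions. The next lemma removes one of them. Its proof, like the other longer proofs, is in the appendix.

\begin{lemma}\label{lem:save}
Let $P$ be a normal, weakly no-regret manipulation with outcome $\sigma$, in which $w$ obtains $h\succ_w\mu(w)$ using a list that is safe for $h$. Among the accomplices $b$ who report $\lst{y_b,\sigma(b)}$, let $a$ be the one whose partner comes last on the anchor path of $w$. Replacing his list by $\lst{y_a}$ gives a weakly no-regret manipulation in which the partner of $w$ is truly at least as good as $h$. If $A=\{a\}$, this manipulation is no-regret.
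\end{lemma}

\begin{theorem}[\textbf{Pair manipulation is inconspicuous}]\label{thm:pair}
Let $C=A\cup\{w\}$. If $k=1$, some optimal no-regret manipulation is inconspicuous. For every $k$, some optimal weakly no-regret manipulation is inconspicuous, and some optimal no-regret manipulation is inconspicuous apart from one accomplice, who makes at most two promotions.
\end{theorem}
\begin{proof}
If $w$ cannot improve on $\mu(w)$, everyone can be truthful. Otherwise Lemma~\ref{lem:short} gives the last claim. Applying Lemma~\ref{lem:save} to the exceptional accomplice, if there is one, gives the other two.
\end{proof}

The exception is already needed in Example~\ref{ex:two}; see Appendix~\ref{app:two}. Lemma~\ref{lem:short} also lets us examine all candidate partners of $w$ in one extended run of $\DA$.

\begin{theorem}\label{thm:joint}
For $C=A\cup\{w\}$ and any $k\ge0$, an optimal no-regret manipulation can be computed in $O(n^2)$ time.
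\end{theorem}
\begin{proof}
Let $Q$ be the profile in which each accomplice $a$ reports $\lst{\mu(a)}$ and everyone else is truthful. Since $\mu$ is stable for $Q$, this is a no-regret manipulation. Run $\DA$ on $Q$, with outcome $\nu$. Then continue the run, letting $w$ reject $\nu(w)$ and every later proposer. Stop when an accomplice is rejected or some man exhausts his list.

During the continuation exactly one man is free. When he proposes to $w$, call him $h$, and let $\sigma_h$ be the perfect matching formed by $(h,w)$ and the pairs currently held. Say that $h$ \emph{passes} if some man $g$ has both of these properties:
\begin{itemize}
\item $g$ is an accomplice, or was rejected earlier by $w$;
\item the walk from $\sigma_h(g)$ in $\sigma_h$ reaches a root without meeting $w$.
\end{itemize}
We claim that the optimal partner of $w$ is her favorite among $\nu(w)$ and the men who pass.

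Suppose $h$ passes with witness $g$. Modify $Q$ so that $w$ reports $\lst{h,g}$ and, if $g$ is an accomplice, he reports $\lst{w,\mu(g)}$. Every woman other than $w$ holds her best proposer, so $\sigma_h$ is stable for this profile. The anchor path of $w$ continues with $\sigma_h(g)$. By Lemma~\ref{lem:anchor}(a), $w$ obtains $h$ and $g$ keeps $\sigma_h(g)$. All other accomplices keep their first choices. So $h$ can be obtained without regret.

Conversely, let $P$ be as in Lemma~\ref{lem:short}, with outcome $\sigma$, and suppose $h=\sigma(w)\succ_w\nu(w)$. Then $h$ does not propose to $w$ before the continuation. Until he does, no man is rejected by his $\sigma$-partner. To see this, consider the first such rejection. It is made by some $x\ne w$ in favor of a man who has not yet been rejected by his own $\sigma$-partner. That man is not an accomplice, and he is a suitor of $x$ in $\sigma$, contradicting stability. Hence the run does not stop before $h$ proposes to $w$, and every man weakly prefers $\sigma_h$ to $\sigma$. It follows that $\sigma_h$ is stable for $P$, so $\sigma_h=\sigma$ by Proposition~\ref{prop:std}(i). Here $w$ is not a root, since $\nu(w)$ is her suitor. Her anchor path under $P$ shows that $h$ passes.

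There are at most $n^2$ proposals. The favorite suitor of a woman $x\neq w$ is the best man she has rejected, and can be updated in constant time per proposal. Each of the at most $n$ tests is a search in a graph with at most $n$ pointers, and takes $O(n)$ time.
\end{proof}

The proofs of Lemmas~\ref{lem:normal}--\ref{lem:save} are constructive, so the lists in Theorem~\ref{thm:pair} for the no-regret model can also be found in $O(n^2)$ time.

When $w$ is truthful the shortcut is unavailable, and her anchor path may have to pass through the partners of all the accomplices.

\begin{theorem}[\textbf{Two promotions are necessary and sufficient}]\label{thm:two}
Let $C=A$ and $k\ge1$. Some optimal no-regret manipulation uses at most two promotions per accomplice, and some optimal weakly no-regret manipulation uses at most $2k-1$ in total. For every $k\geq2$ there is an instance with $n=3k+2$ in which every optimal no-regret manipulation needs two promotions from \emph{every} accomplice, and every optimal weakly no-regret manipulation needs $2k-1$ in total.
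\end{theorem}

The upper bounds follow from Lemmas~\ref{lem:normal} and~\ref{lem:save}. The instances extend Example~\ref{ex:two}.

An accomplice has $n-1$ choices of a woman to place above his partner, which suggests a running time of $n^{O(k)}$. In fact it suffices to guess the order in which the accomplices' partners appear on the anchor path. Starting at the root, each accomplice in turn can then act greedily.

\begin{theorem}\label{thm:fpt}
For $C=A$, an optimal no-regret manipulation can be computed in $O(k!\,n^2)$ time.
\end{theorem}

Under ETH, an exponential dependence on $k$ cannot be avoided.

\begin{theorem}\label{thm:np}
For $C=A$, deciding whether $w$ can obtain her first choice is NP-complete in both the no-regret and the weakly no-regret model. Under ETH it cannot be decided in time $2^{o(k)}n^{O(1)}$.
\end{theorem}

\subsection{With-Regret Manipulation}\label{sec:with}

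When regret is allowed, nothing that happens after the desired man proposes to $w$ can hurt her. By Lemma~\ref{lem:order}, the second promotions in a normal manipulation take effect only after that moment.

\begin{theorem}[\textbf{Every coalition can be inconspicuous}]\label{thm:regret}
For every coalition $C\subseteq M\cup W$, some optimal with-regret manipulation is inconspicuous. Moreover, each accomplice can report a list of the form $\lst{y}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:normal}, followed by Lemmas~\ref{lem:safe} and~\ref{lem:normal} if $w\in C$, there is an optimal normal manipulation $P$ in which the list of $w$ is safe for her partner $h$. Let $\sigma=\DA(P)$. Define $P'$ by replacing each list $\lst{y_a,\sigma(a)}$ of an accomplice with $\lst{y_a}$, and each list $\lst{\sigma(x),s(x)}$ of a woman $x\ne w$ on the anchor path of $w$ with $\lst{s(x)}$. Then $P'$ is inconspicuous.

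Consider a run on $P$ up to the proposal of $h$ to $w$. By Lemma~\ref{lem:order}, no accomplice whose list we changed has yet been rejected by $y_a$. Also, no woman $x$ whose list we changed has yet received a proposal from $\sigma(x)$, and her two lists order all other men identically. So this is also the beginning of a run on $P'$. Under $P'$, therefore, $w$ ends with $h$ or with a man she lists above $h$, and she truly prefers any such man to $h$.
\end{proof}

For coalitions of men alone, one can also obtain inconspicuousness by applying the theorem of \citet{HUV21} to one accomplice at a time. The proof above covers both sides at once.

Theorem~\ref{thm:regret} leaves $n$ candidate lists per accomplice. For one accomplice, all of them can be handled in a total of $O(n^2)$ time.

\begin{theorem}\label{thm:xp}
For $k\ge1$, an optimal with-regret manipulation can be computed in $O(n^{k+1})$ time if $C=A$, and in $O(n^{k+2})$ time if $C=A\cup\{w\}$.
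\end{theorem}

In contrast to Theorems~\ref{thm:joint} and~\ref{thm:fpt}, the exponent must grow with $k$ under standard assumptions.

\begin{theorem}\label{thm:w1}
For both $C=A$ and $C=A\cup\{w\}$, deciding whether $w$ can obtain her first choice with regret is NP-complete, and W[1]-hard with parameter $k$. Under ETH it cannot be decided in time $f(k)\,n^{o(k/\log k)}$ for any computable function $f$.
\end{theorem}

\section{Concluding Remarks}

The single-accomplice theorem has two conclusions, inconspicuousness and tractability, and they separate for larger coalitions. With regret, the first always survives and the second fails. Without regret, both fail for a truthful beneficiary, while a misreporting beneficiary has a linear-time algorithm.

Some questions remain. We do not know whether the factor $k!$ in Theorem~\ref{thm:fpt} can be reduced to $2^{O(k)}$. In the weakly no-regret model, our structural results give only $n^{O(k)}$ algorithms. We have also not treated coalitions in which women other than the beneficiary misreport and insist on no regret.

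\appendix
\begin{center}\Large Appendix\end{center}

\section{Omitted Material from Section~\ref{sec:no}}

\subsection{Proof of Lemma~\ref{lem:save}}

We first record a decomposition. Consider any weakly no-regret manipulation whose outcome $\sigma$ satisfies $\sigma(w)\succeq_w\mu(w)$. Let $M^+$ be the set of men who truly prefer $\sigma$ to $\mu$, and let $W^-$ be the set of women who truly prefer $\mu$ to $\sigma$. Then
\begin{equation}\label{eq:dec}
\sigma(M^+)=W^-=\mu(M^+).
\end{equation}
Indeed, $\sigma(M^+)\subseteq W^-$ because $\mu$ is stable. A woman $x\in W^-$ is not $w$, so she is truthful. If $\mu(x)$ is an accomplice, then he lies in $M^+$, because his partner changed and did not get worse. If he is not an accomplice, he lies in $M^+$ because he and $x$ do not block $\sigma$. So $W^-\subseteq\mu(M^+)$, and counting gives~\eqref{eq:dec}.

Let $P'$ be the modified profile and let $\sigma'=\DA(P')$. A run on $P$ is also a run on $P'$ up to and including the rejection of $a$ by $y_a$. By Lemma~\ref{lem:order}, at that point $h$ has proposed to $w$, and every accomplice $b$ with list $\lst{y_b,\sigma(b)}$ in $P$ has been rejected by $y_b$. Hence $\sigma'(w)\succeq_w h$, and $\sigma'(b)\ne y_b$ for all these $b$.

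Let $\tau$ agree with $\mu$ on $M^+$ and with $\sigma$ on the other men. By~\eqref{eq:dec}, $\tau$ is a matching. Each woman has the truly better of her two partners, and each man has the truly worse. In particular $\tau(w)=h$, and $\tau(b)=\mu(b)$ for every $b\in A$.

We claim that $\tau$ is stable for $P'$. In $P'$, an accomplice $b$ ranks above $\mu(b)$ only women he truly prefers to her, and possibly $y_b$. So every suitor $g$ of a woman $x$ in $(P',\tau)$ is a suitor of $x$ in $(\succ,\mu)$ or in $(P,\sigma)$. If $x\ne w$, she is truthful and prefers $\tau(x)$ to $g$ in both cases. If $x=w$, she lists $h$ above $g$ in the second case by stability of $\sigma$. She does so in the first case because $h\succ_w\mu(w)\succ_w g$ and her list is safe. This proves the claim.

Thus each accomplice $b$ ranks $\sigma'(b)$ at least as high as $\mu(b)$ in $P'$. Since $\sigma'(b)\ne y_b$, we get $\sigma'(b)\succeq_b\mu(b)$.

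It remains to show that $\sigma'(a)=\mu(a)$ when $A=\{a\}$. This is known \citep[see also][]{H07,HUV22}, and we include a proof. Define $M^+$ and $W^-$ for $\sigma'$, and suppose $a\in M^+$. For $x\in W^-$, equation~\eqref{eq:dec} shows that $\sigma'(x)\in M^+$ is a suitor of $x$ in $(\succ,\mu)$. Her favorite suitor $g$ in $(\succ,\mu)$ also lies in $M^+$. Otherwise $g$ would be truthful, would be preferred by $x$ to $\sigma'(x)$, and would satisfy $x\succ_g\mu(g)\succeq_g\sigma'(g)$, so he would block $\sigma'$ with $x$. Hence in $(\succ,\mu)$ every woman of the nonempty set $W^-$ points into $W^-$. This contradicts Lemma~\ref{lem:anchor}(b). \qed

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

Only the lower bounds remain. They use a gadget that we need again for Theorem~\ref{thm:np}. A \emph{switch} consists of an accomplice $a$, men $p,q$ and women $z,y,u$, with
\[
p:\ y,\ (\text{some $z$-women of switches}),\ u\qquad q:\ u,\ y\qquad y:\ q,\ a,\ p\qquad u:\ p,\ q.
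\]
The switch is \emph{off} if the pairs $(p,y)$ and $(q,u)$ are matched, and \emph{on} if $(p,u)$ and $(q,y)$ are matched.

\begin{lemma}\label{lem:switch}
Let $\sigma$ be the outcome of a manipulation in which $p,q,y,u$ are truthful and $p$ is not matched to a $z$-woman. Then the switch is on or off. If it is on, then $a$ is a suitor of $y$, and the pointers lead from $u$ to $y$ to $\sigma(a)$.
\end{lemma}
\begin{proof}
Since $u$ ranks $p$ first and $y$ ranks $q$ first, both men are matched within their displayed lists. This gives the first claim. If the switch is on, then $s(u)=q$, so $u$ points to $y$. As $p$ is a suitor of $y$, we have $s(y)\in\{a,p\}$. The choice $s(y)=p$ would close a cycle, contrary to Lemma~\ref{lem:anchor}(b).
\end{proof}

Take switches $1,\dots,k$, two more men $c,d$ and two more women $x,r$. The $z$-women in the list of $p_i$ are $z_i$ (if $i\ge2$) and $z_{i+1}$ (if $i<k$). The other lists are
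\[
\begin{array}{lll}
a_i:\ x,z_i,y_i \qquad& c:\ z_1,x & d:\ x,r\\
z_1:\ a_1,c & z_i:\ a_i,p_{i-1},p_i\ \ (i\ge2)\qquad & x:\ c,a_k,\dots,a_1,d\qquad r:\ d.
\end{array}
\]
Let $w=u_k$. For $k=2$ this is Example~\ref{ex:two}.

Consider the matching with pairs $(a_i,z_i)$, $(c,x)$, $(d,r)$ and all switches off. It is stable, and its only pointers are $z_1\to x\to z_k$, so it is $\mu$. Now let each $a_i$ report $\lst{y_i,z_i}$, and turn all switches on. The resulting matching is stable for the new profile, and $w$ has the anchor path
\[
u_k,\,y_k,\,z_k,\,u_{k-1},\,\dots,\,u_1,\,y_1,\,z_1,\,x,\,r.
\]
So $w$ can obtain her first choice $p_k$ without regret.

Now take any weakly no-regret manipulation whose outcome $\sigma$ gives her $p_k$. Each $a_i$ is matched to $x$ or $z_i$. So is $c$ to $z_1$ or $x$, because $x$ ranks him first. Thus $a_1$ and $c$ occupy $z_1$ and $x$, and $\sigma(a_i)=z_i$ for $i\ge2$. Lemma~\ref{lem:switch} therefore applies to every switch.

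Suppose switch $i\ge2$ is on. Then $p_i$ is a suitor of $z_i$, but $s(z_i)=p_i$ would close the cycle $u_i,y_i,z_i$. So $s(z_i)=p_{i-1}$, which means that switch $i-1$ is on. Since switch $k$ is on, all switches are on. Hence each $a_i$ is a suitor of $y_i$, and the walk from $w$ visits $z_k,\dots,z_2,u_1,y_1$.

If $\sigma(a_1)=z_1$, the walk continues to $z_1$ and $x$. No accomplice is a suitor of $x$, since otherwise $x$ would point back to some $z_i$. So every $a_i$ ranks $y_i$ above $z_i$ above $x$. A single promotion preserves the order of two of these three women, so every accomplice needs two.

If $\sigma(a_1)=x$, which is possible only in the weak model, then stability forces each $a_i$ with $i\ge2$ to rank $z_i$ above $x$. These $k-1$ men again need two promotions each. The man $a_1$ needs at least one, since he ranks $y_1$ above $x$. \qed

\paragraph{The exception in Theorem~\ref{thm:pair}.} Let $k=2$, and suppose that $w=u_2$ also misreports and obtains $p_2$ in the no-regret model. Her only possible suitors are $q_2,a_2,a_1$, so she points to $y_2$, $z_2$ or $z_1$. Her walk cannot return to her. From $y_2$ it therefore goes to $z_2$, and from $z_2$ it goes through $u_1,y_1$ to $z_1$. In every case it reaches $z_1$ and then $x$, and $a_1$ is a suitor of $w$ or of $y_1$. If $a_1$ were a suitor of $x$, then $x$ would point to $z_1$ or $z_2$, and the walk would cycle. So $a_1$ ranks $w$ or $y_1$ above $z_1$, and $z_1$ above $x$. This takes two promotions.

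\subsection{Proof of Theorem~\ref{thm:fpt}}

Call $\mu(a)$ the \emph{home} of accomplice $a$. A no-regret manipulation is \emph{admissible} if the list of each accomplice $a$ consists of a set $Y_a$ in some order, then his home, then the other women. The profile $Q$ in which each $a$ reports $\lst{\mu(a)}$ is admissible, with all $Y_a$ empty. A matching in which all accomplices are at home remains stable when the sets $Y_a$ shrink.

\paragraph{Saturating an accomplice.} Let $P$ be admissible with $Y_a=\emptyset$. Let $\gamma=\DA(P)$, and let $\pi$ be the anchor path of $\mu(a)$ in $\gamma$. Let $\mathcal L$ be the set of matchings that are stable for $P$, keep all accomplices at home, and give each woman on $\pi$ the same partner and the same favorite suitor (or none) as $\gamma$.

A stable matching is in $\mathcal L$ exactly when the following hold.
\begin{enumerate}
\item The accomplices, and the $\gamma$-partners of the women on $\pi$, do no worse than in $\gamma$.
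\item For each $x\in\pi$, every man $m\ne\gamma(x)$ whom $x$ prefers to $s(x)$ is matched to a woman he ranks above $x$. If $x$ is the root, this applies to every $m\ne\gamma(x)$.
\end{enumerate}
These conditions are lower bounds on men's partners, and $\gamma$ satisfies them. Truncate the men's lists accordingly. By Proposition~\ref{prop:std}(iii), all stable matchings of the truncated instance are perfect, so they are exactly the members of $\mathcal L$. Thus $\mathcal L$ has a member $\tau$ that is best for all women, and women-proposing $\DA$ finds it in $O(n^2)$ time.

To \emph{saturate} $a$, let $Y_a$ consist of all women $y$ such that
\begin{equation}\label{eq:sat}
\tau(y)\succ_y a,\quad\text{and, if $y\in\pi$, she has a suitor in $(P,\gamma)$ whom she prefers to $a$.}
\end{equation}
The resulting profile $P'$ is admissible. Indeed, by~\eqref{eq:sat}, $\tau$ is stable for $P'$ and $\pi$ is an anchor path in $(P',\tau)$. So $a$ is at home in $\gamma'=\DA(P')$, which makes $\gamma'$ stable for $P$. Every other accomplice therefore ranks his partner in $\gamma'$ weakly between his partners in $\gamma$ and $\tau$, and both of those are his home.

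\paragraph{The algorithm.} For every sequence of distinct accomplices, start from $Q$ and saturate them in that order. Return the profile that is best for $w$. There are at most $e\cdot k!$ sequences. A depth-first search performs one saturation per sequence, for a total time of $O(k!\,n^2)$.

\paragraph{Correctness.} Let $P^*$ be an optimal normal manipulation, with outcome $\sigma$ and anchor path $\pi^*$ for $w$. Let $a_1,\dots,a_t$ be the accomplices whose homes lie on $\pi^*\setminus\{w\}$, numbered from the root toward $w$. Thus $a_j$ reports $\lst{y_j,\mu(a_j)}$, where $y_j$ immediately precedes $\mu(a_j)$ on $\pi^*$. Let $S_j$ be the part of $\pi^*$ from $\mu(a_j)$ to the root, and let $S_{t+1}=\pi^*$. Let $P_0=Q$, and obtain $P_j$ from $P_{j-1}$ by saturating $a_j$.

We show by induction that $y_j\in Y_{a_j}$ for $j\le t$. Let $j\le t+1$, assume this for all smaller indices, and put $\gamma=\DA(P_{j-1})$. Consider the profile obtained from $Q$ by giving $a_1,\dots,a_{j-1}$ their lists in $P^*$. Both $\gamma$ and $\sigma$ are stable for it, and $S_j$ is an anchor path in $\sigma$. Lemma~\ref{lem:anchor}(a) and Proposition~\ref{prop:std}(i) give
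\begin{equation}\label{eq:dom}
\gamma(x)\succeq_x\sigma(x)\qquad\text{for all }x\in S_j.
\end{equation}
For $j=t+1$ and $x=w$, this says that $P_t$ is optimal. So it remains to carry out the inductive step for $j\le t$. Write $P=P_{j-1}$ and $a=a_j$.

Both $\gamma$ and $\sigma$ are stable for $Q$. Let $\rho$ give each woman the better of her two partners. By Proposition~\ref{prop:std}(ii), $\rho$ is stable for $Q$. It keeps all accomplices at home and is at least as good as $\gamma$ for every woman, so it is also stable for $P$. Let $W^>$ be the set of women who prefer $\gamma$ to $\sigma$. Their partners in either matching form the set $M^<$ of men who prefer $\sigma$ to $\gamma$, and none of these men is an accomplice. Put $D=S_j\cup W^>$. By~\eqref{eq:dom}, $\rho$ agrees with $\gamma$ on $D$.

\smallskip\noindent\emph{Claim 1. If $x\in D$ has a suitor in $(P^*,\sigma)$, then she has a suitor at least as good in $(P,\gamma)$.}

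If $x\in W^>$, then $\sigma(x)\in M^<$ is her suitor in $\gamma$, and she prefers him to all her suitors in $\sigma$. If $x\in S_j$, let $g$ be her favorite suitor in $(P^*,\sigma)$, so that $\sigma(g)\in S_j$. If $g$ is an accomplice, then $g=a_i$ and $x=y_i$ for some $i<j$, and $x\in Y_{a_i}$ by induction. Otherwise, \eqref{eq:dom} and Proposition~\ref{prop:std}(ii) show that $g$ is weakly worse off in $\gamma$ than in $\sigma$. In both cases $g$ is a suitor of $x$ in $(P,\gamma)$.

\smallskip\noindent\emph{Claim 2. In $(P,\gamma)$, every woman of $D$ is a root or points into $D$.}

Let $g$ be the favorite suitor of $x\in D$ in $(P,\gamma)$. If $g$ is an accomplice, he is one of $a_1,\dots,a_{j-1}$, and his home is in $S_j$. If $g\in M^<$, then $\gamma(g)\in W^>$. Otherwise $g$ is truthful and weakly prefers $\gamma$ to $\sigma$, so he is a suitor of $x$ in $\sigma$ too. By Claim~1 he is her favorite suitor in $(P^*,\sigma)$. Moreover $x\notin W^>$, since otherwise $g\succeq_x\sigma(x)$, contrary to the stability of $\sigma$. Hence $x\in S_j$ and $\sigma(g)\in S_j$. As in Claim~1, $g$ is weakly worse off in $\gamma$, so $\gamma(g)=\sigma(g)\in S_j$.

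\smallskip
By Claim~2, the anchor path $\pi$ of $\mu(a)$ in $(P,\gamma)$ lies in $D$. The suitors of a woman in $(P,\rho)$ are her suitors in $(P,\gamma)$ together with her truthful suitors in $\sigma$. By Claim~1, each woman on $\pi$ thus has the same favorite suitor (or none) in $\rho$ as in $\gamma$. Hence $\rho\in\mathcal L$, and
\[
\tau(y_j)\succeq_{y_j}\rho(y_j)\succeq_{y_j}\sigma(y_j)\succ_{y_j}a.
\]
If $y_j\in\pi$, Claim~1 gives her a suitor in $(P,\gamma)$ who is at least as good as $a$. That suitor is not $a$, because $Y_a$ is empty in $P$. So $y_j$ satisfies~\eqref{eq:sat}, which completes the induction. \qed

\subsection{Proof of Theorem~\ref{thm:np}}

Membership in NP is clear. We reduce from 3-SAT. Given a formula with $K$ clauses, create one switch $\alpha$ for each occurrence of a literal, and place it in \emph{layer} $i$ if it occurs in clause $i$. Add one switch $\omega$, with no literal, in layer $K+1$, and let $w=u_\omega$.

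Say that $\beta$ \emph{supports} $\alpha$ if $\beta$ lies in the layer just before that of $\alpha$. Say that $\beta$ \emph{opposes} $\alpha$ if $\beta$ lies in a later layer and carries the negation of the literal of $\alpha$. The accomplice $a_\alpha$ ranks $z_\alpha$ first. The list of $z_\alpha$ is
\[
a_\alpha,\quad (p_\beta:\ \beta\text{ opposes }\alpha),\quad (p_\beta:\ \beta\text{ supports }\alpha),\quad p_\alpha,
\]
where the last entry is omitted in layer $1$. The $z$-women in the list of $p_\beta$ are those whose displayed lists contain him.

The men have distinct first choices, so in $\mu$ each $a_\alpha$ has $z_\alpha$ and all switches are off. In particular the no-regret and weakly no-regret models coincide here.

Suppose the formula is satisfiable, and choose a switch $\alpha_i$ with a true literal in each layer $i\le K$. Turn on these switches and $\omega$, let their accomplices report $\lst{y_\alpha,z_\alpha}$, and let everyone else be truthful. This matching is stable for the reported profile. No chosen switch opposes another, so $w$ has the anchor path
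\[
u_\omega,y_\omega,z_\omega,\ u_{\alpha_K},y_{\alpha_K},z_{\alpha_K},\ \dots,\ u_{\alpha_1},y_{\alpha_1},z_{\alpha_1}.
\]
By Lemma~\ref{lem:anchor}(a), $w$ obtains $p_\omega$ and the chosen accomplices keep their partners. The other accomplices keep their first choices.

Conversely, suppose a no-regret manipulation gives $p_\omega$ to $w$. Lemma~\ref{lem:switch} applies to every switch. Let $S$ be the set of switches that are on, so $\omega\in S$. For $\alpha\in S$, let $\phi(\alpha)$ be the switch $\beta\in S$ for which $p_\beta$ comes first in the displayed list of $z_\alpha$, if there is one. It exists whenever $\alpha$ is not in layer $1$. When it exists, the pointers lead from $u_\alpha$ through $y_\alpha,z_\alpha$ to $u_{\phi(\alpha)}$. By Lemma~\ref{lem:anchor}(b), the sequence $\omega,\phi(\omega),\phi^2(\omega),\dots$ has no repetition, so it ends in layer $1$.

Each step of this sequence either moves to a later layer or moves back exactly one layer. The sequence therefore meets every layer. Let $\alpha_i$ be its last element in layer $i$. Then $\phi(\alpha_i)$ is undefined or lies in layer $i-1$, since otherwise the sequence would have to cross layer $i$ again. Opposing switches come first in the list of $z_{\alpha_i}$, so no member of $S$ opposes $\alpha_i$. The literals of $\alpha_1,\dots,\alpha_K$ are thus consistent, and they satisfy the formula.

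Finally, $k\le3K+1$. Under ETH, 3-SAT has no $2^{o(K)}$-time algorithm \citep{IPZ01}. \qed

\section{Omitted Material from Section~\ref{sec:with}}

\subsection{Proof of Theorem~\ref{thm:xp}}

For $C=A\cup\{w\}$, Theorem~\ref{thm:regret} lets us enumerate $n^k$ choices of lists $\lst{y}$ for the accomplices. For each choice, apply Theorem~\ref{thm:joint} with no accomplices. For $C=A$, enumerate the lists of $k-1$ accomplices. It then suffices to solve the problem for one accomplice $a$ in $O(n^2)$ time.

Below, being unmatched counts as the worst outcome. Let $\sigma_y$ be the $\DA$ outcome when the list of $a$ contains only $y$. Such a run is the beginning of a run with the list $\lst{y}$, so $\lst{y}$ gives $w$ a partner at least as good as $\sigma_y(w)$. Conversely, take an optimal normal manipulation, and let $y$ be the first woman on the list of $a$. By Lemma~\ref{lem:order}, the optimal partner of $w$ proposes to her before $y$ rejects $a$, if $y$ ever does. So it suffices to find $y$ for which $\sigma_y(w)$ is best.

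\paragraph{The algorithm.} We maintain a stable matching $\lambda$ of the market without $a$, initially the $\DA$ outcome. All such matchings leave the same woman $v$ unmatched. For $x\ne v$, let $\nxt(x)$ be the first woman after $x$ on the list of $\lambda(x)$ who prefers him to her current situation. She exists, because by stability $v$ comes after $x$ on his list.

There is one round for each woman $y$. While $y$ prefers $a$ to $\lambda(y)$, follow $\nxt$ from $y$.
\begin{itemize}
\item If a cycle is found, move $\lambda(x)$ to $\nxt(x)$ for each $x$ on the cycle, and repeat.
\item If $v$ is reached, \emph{record} the matching obtained by giving $a$ to $y$ and moving $\lambda(x)$ to $\nxt(x)$ for each $x\neq v$ on the path. End the round without making these last moves in $\lambda$.
\end{itemize}
If $y$ prefers $\lambda(y)$ to $a$, record $\lambda$ with $a$ unmatched and end the round. Let $o(y)$ be the partner of $w$ in the recorded matching. Output the first $y$ for which $o(y)$ is best.

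\paragraph{Correctness.} In each move, the women involved improve. A man who moves passes only his old partner, who improves, and women who prefer their own partners to him. So $\lambda$ stays stable, and the recorded matching is stable when $a$ lists only $y$. Hence $o(y)\succeq_w\sigma_y(w)$.

We claim that any woman who receives a new partner in round $y$, in $\lambda$ or in the recorded matching, receives one no better than her partner in $\sigma_y$. At any point in the round, let $B=\{x:\sigma_y(x)\succ_x\lambda(x)\}$. Take $x\in B$ with $g=\sigma_y(x)\ne a$. By stability of $\lambda$, the man $g$ prefers $\lambda(g)$ to $x$. By stability of $\sigma_y$, it follows that $\lambda(g)\in B\setminus\{v\}$.

The map $g\mapsto\lambda(g)$ is injective on these men, and it is onto $B\setminus\{v\}$. Indeed, if $a$ is unmatched in $\sigma_y$, there are $|B|$ such men. Otherwise there are at least $|B|-1$, and $v\in B$ because $\sigma_y$ is perfect. So for every $x\in B\setminus\{v\}$, the man $m=\lambda(x)$ has $\sigma_y(m)\in B$, and she comes after $x$ on his list. She prefers $m$ to her situation in $\lambda$, so he ranks $\nxt(x)$ at least as high as her. By stability of $\sigma_y$, the woman $\nxt(x)$ likes her partner in $\sigma_y$ at least as much as $m$. In particular $\nxt(x)\in B$.

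Finally, $\sigma_y(y)\succeq_y a$, so $y\in B$ whenever she prefers $a$ to $\lambda(y)$. The search therefore stays in $B$, and the claim follows.

Thus $o(y)$ is no better than the better of $\sigma_y(w)$ and the value of $\lambda(w)$ at the start of round $y$. In the first round, that value is no better than $\sigma_y(w)$, since a run without $a$ can be continued to a run with him. In a later round, it is no better than the preceding value of $o$. So the first $y$ that maximizes $o$ satisfies $o(y)=\sigma_y(w)$. Since $o(y')\succeq_w\sigma_{y'}(w)$ for all $y'$, this $y$ is optimal.

\paragraph{Running time.} Women only improve in $\lambda$. Each man's search for $\nxt$ therefore moves only forward through his list, at a total cost of $O(n^2)$. Keep the current path on a stack. After the moves along a cycle, pop the cycle and resume from the top of the stack, or test $y$ again if the stack is empty. The remaining part of the path is still valid. Each pop corresponds to a man moving down his list in $\lambda$, which happens at most $n^2$ times. At most $n$ entries remain at the end of each of the $n$ rounds. The total time is $O(n^2)$. \qed

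\subsection{Proof of Theorem~\ref{thm:w1}}

Membership in NP is clear. We reduce from \textsc{Partitioned Subgraph Isomorphism}. The input is a graph $H$ with $\ell$ edges and no isolated vertices, together with a graph $G$ whose vertices are partitioned into classes $V_i$, $i\in V(H)$. The task is to choose $v_i\in V_i$ so that $v_iv_j\in E(G)$ for every $ij\in E(H)$. The problem contains \textsc{Multicolored Clique}, so it is NP-hard, and W[1]-hard with parameter $\ell$. Under ETH it has no algorithm with running time $f(H)\,|V(G)|^{o(\ell/\log\ell)}$ \citep{M10}. For $ij\in E(H)$, let $E_{ij}$ be the set of edges between $V_i$ and $V_j$. We may assume that it is nonempty.

For each $ij\in E(H)$, create a \emph{team} $T_{ij}$ of three accomplices, so that $k=3\ell$. The other agents appear in the following lists. Here $e=uv\in E_{ij}$ with $u\in V_i$ and $v\in V_j$, and the agents $f_{e,v}$, $x_{e,v}$, $z_{v,i}$ are defined symmetrically.
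\[
\begin{array}{ll}
\text{Men} & \text{Women}\\[2pt]
g_e:\ x_e,\ x_{e,u},\ x_{e,v},\ c_{ij} & x_e:\ T_{ij},\ g_e\\
f_{e,u}:\ x_{e,u},\ z_{u,j} & x_{e,u}:\ T_{ij},\ g_e,\ f_{e,u}\\
g_u:\ (z_{u,j}:\ ij\in E(H)),\ c_i\qquad & z_{u,j}:\ (f_{e,u}:\ u\in e\in E_{ij}),\ g_u\\
h:\ (\text{all }c_{ij}),\ (\text{all }c_i),\ w & c_{ij}:\ (g_e:\ e\in E_{ij}),\ h\\
& c_i:\ (g_u:\ u\in V_i),\ h\\
& w:\ h
\end{array}
\]
Each man in the left column next lists a private woman who ranks him first, so he never proposes beyond her. There are now at least as many women as men, and we add dummy men to make the numbers equal. The true lists of the accomplices and the dummies are arbitrary. A woman other than $w$ rejects a man in her displayed list only in favor of a man displayed earlier.

Suppose a solution $(v_i)$ exists. For each $ij\in E(H)$, let $e=v_iv_j$, and let the three members of $T_{ij}$ rank $x_e$, $x_{e,v_i}$, $x_{e,v_j}$ first, one each. They are never rejected. Hence $g_e$ proposes to $c_{ij}$, and $f_{e,v_i}$ and $f_{e,v_j}$ propose to $z_{v_i,j}$ and $z_{v_j,i}$. Each $g_{v_i}$ is then rejected by all his $z$-women and proposes to $c_i$. So every $c$-woman rejects $h$, and $w$ obtains him by being truthful.

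Conversely, suppose that $h$ proposes to $w$ under some reports of the accomplices and of $w$. Then every $c$-woman has received a proposal from one of her displayed $g$-men. Call an $x$-woman \emph{taken} if she receives a proposal from her own team. A taken woman ends up matched to a member of that team, so each team takes at most three women.

If $g_e$ proposes to $c_{ij}$, then all three $x$-women of $e$ are taken. So each $E_{ij}$ contains exactly one such edge $e_{ij}$, and no $x$-woman of another edge $e\in E_{ij}$ is taken. For every such other edge, $g_e$ stays with $x_e$, and both of its $f$-men stay with their first choices.

For each $i$, choose $v_i\in V_i$ such that $g_{v_i}$ proposes to $c_i$. For every neighbor $j$ of $i$, the woman $z_{v_i,j}$ has received a proposal from some $f_{e,v_i}$ with $e\in E_{ij}$. This forces $e=e_{ij}$, so $v_i$ is an endpoint of $e_{ij}$. Therefore $e_{ij}=v_iv_j$ for every $ij\in E(H)$, and $(v_i)$ is a solution.

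The construction has polynomial size and $k=3\ell$, so all the claimed bounds follow. \qed

\end{document}
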